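\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Oo}{\mathbf{O}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\Jj}{\mathbf{J}}
\newcommand{\mq}{\mathfrak{q}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\wass}{\mathscr{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Sharp and improved Wasserstein rates for ultra-short exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalski and Untrau proved that sums of additive characters modulo $q$ over a fixed set $Z$ of algebraic integers equidistribute at the rate $q^{-1/[\Qq(Z):\Qq]}$ in the Wasserstein metric. For the roots of a generic polynomial of degree $d$, we multiply this exponent by $\min(d/2,(d+2)/3)$. The new exponent is optimal for general moduli, and for primes under Bunyakovsky's conjecture. For Gaussian periods of length $d$, we replace the exponent $1/\varphi(d)$ by $d^{-2/3-o(1)}$. We also show unconditionally that the square-root rate fails when $d\geq 13$ is prime.
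\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Ultra-short sums and their rate of equidistribution}

\subsection{Introduction}

Gaussian periods are among the oldest exponential sums. When their length $d$ is fixed and the prime $q\equiv 1\bmod d$ grows, the numbers
\[
\sum_{x\in\mathbf{F}_q,\ x^d=1}e\Bigl(\frac{ax}{q}\Bigr),\qquad a\in\mathbf{F}_q,\qquad e(z)=e^{2i\pi z},
\]
have a limiting distribution in the plane. This comes from work of Myerson~\cite{myerson} and of Duke, Garcia and Lutz~\cite{dgl}. Kowalski and Untrau~\cite{ku1,ku2} extended it as follows.

Let $Z=\{x_1,\dots,x_d\}$ be a set of algebraic integers, not all zero. Let $K=\Qq(Z)$ have degree $n$ and ring of integers $\Oo$. For a prime ideal $\mq\subset\Oo$ of degree one, with norm $q$ and reduction map $\varpi\colon\Oo\to\Zz/q\Zz$, put
\[
S_Z(\mq,a)=\sum_{j=1}^d e\Bigl(\frac{a\varpi(x_j)}{q}\Bigr),\qquad
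\nu_\mq=\frac1q\sum_{a\bmod q}\delta_{S_Z(\mq,a)}.
\]
Let $R\subset\Zz^d$ be the kernel of $h\mapsto\gamma(h)=\sum h_jx_j$, and let $H_Z\subset(\Rr/\Zz)^d$ be the annihilator of $R$. Let $\mu_Z$ be the image of the Haar probability measure of $H_Z$ under $\theta\mapsto\sum e(\theta_j)$. By \cite[Th.\,3.1]{ku2}, the $1$-Wasserstein distance satisfies
\begin{equation}\label{eq-ku}
\wass_1(\nu_\mq,\mu_Z)\ll_Z q^{-1/n}.
\end{equation}

To our knowledge, \eqref{eq-ku} is the best bound available so far. It supplies the error term in the asymptotic formula of Cornelissen, Hokken and Ringeling~\cite{chr} for the Mahler measure of Gaussian periods, so any improvement carries over to that formula.

The proof of \eqref{eq-ku} estimates a Wasserstein distance on the torus $H_Z$ and then projects to the plane. On tori, such estimates are often sharp (see Borda and Giannoni~\cite{bg} for recent examples). The projection, however, averages over fibres of large dimension. This paper measures the resulting gain.

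\subsection{Moduli and relation lattices}

Primality plays no role in our upper bounds. We call an ideal $\mq\subset\Oo$ a \emph{modulus} if $\Oo/\mq\simeq\Zz/q\Zz$ for some $q\geq1$, and we define $\nu_\mq$ as above. The prime moduli are the primes of degree one.

Let $G\subset H_Z$ be the cyclic group generated by $(\varpi(x_j)/q)_j$. Its annihilator is the lattice
\[
\Lambda=\{h\in\Zz^d\mid\gamma(h)\in\mq\}.
\]
We write $|h|=\max|h_j|$ and $\langle h\rangle=h_1+\dots+h_d$, and we put
\[
N=\min\{|h|\mid h\in\Lambda\setminus R\}.
\]
The norm of an element of $\mq$ is divisible by $q$. Hence, as in \cite[Lemma\,3.3]{ku2},
\begin{equation}\label{eq-N}
N\gg q^{1/n}.
\end{equation}
We denote by $r=\dim H_Z$ the dimension of the $\Qq$-span of $Z$.

We use $\wass_1$ only through Kantorovich--Rubinstein duality \cite[Th.\,1.14]{villani}: it is the supremum of $|\int f\,d\nu_\mq-\int f\,d\mu_Z|$ over real $1$-Lipschitz functions $f$ on the disc $|z|\leq d$. Implied constants may depend on $Z$ and $\eps$, and we may always assume that $q$ is large. The notation $O(Y^{-\infty})$ means $O_A(Y^{-A})$ for every $A$.

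\subsection{Outline of the paper and open questions}

Section~\ref{sec-example} shows that no improvement of \eqref{eq-ku} holds for all sets and all moduli, even in large rank. Section~\ref{sec-fourier} collects the analytic tools. The main results are stated at the start of Sections~\ref{sec-generic} and~\ref{sec-few}, which are independent of each other.

\begin{itemize}
\item For the roots of a generic polynomial of degree $d$, the exponent $1/d!$ becomes
\[
\frac{1}{d!}\min\Bigl(\frac d2,\frac{d+2}{3}\Bigr).
\]
This is optimal for moduli, and for primes under Bunyakovsky's conjecture (Theorem~\ref{th-generic}).
\item For linearly independent sets, and for a wider class, the exponent $1/n$ is multiplied by a factor of order $d^{1/3}$. For almost all primes, $n$ can moreover be replaced essentially by $r$ (Theorem~\ref{th-few}).
\item For Gaussian periods of any length $d$, we obtain the exponent $d^{-2/3-o(1)}$. For prime $d\geq13$, the rate $q^{-1/2+\eps}$ of $q$ random points is false (Theorem~\ref{th-gauss}).
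\end{itemize}

Two questions remain open.
\begin{enumerate}
\item What is the best exponent for Gaussian periods of prime length $d$? We only place it between a multiple of $d^{-2/3}$ and $2/5+o(1)$. In particular, we do not know whether it stays bounded away from $0$.
\item Can the optimality in Theorem~\ref{th-generic} be proved for primes without any conjecture?
\end{enumerate}

\section{An example with no gain}\label{sec-example}

Bunyakovsky's conjecture states that if $\Psi\in\Zz[X]$ is irreducible over $\Qq$ and $D_0$ is the greatest common divisor of its values, then $|\Psi(m)|/D_0$ is prime for infinitely many $m\geq1$.

\begin{lemma}\label{lm-moduli}
Suppose that $n\geq2$. Let $\beta\in\Oo$ generate $K$, and let $s\neq0$ be an integer. For infinitely many $m\geq1$, there is a modulus $\mq$ containing $sm+\beta$ with $q\asymp m^n$. Under Bunyakovsky's conjecture, $\mq$ can be taken prime.
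\end{lemma}

\begin{proof}
The polynomial $\Psi(X)=N_{K/\Qq}(sX+\beta)$ is irreducible over $\Qq$, of degree $n$. Let $D=[\Oo:\Zz[\beta]]$. If $q$ divides $\Psi(m)$ and is coprime to $D$, then $\beta\mapsto-sm$ defines a ring morphism $\Oo\to\Zz/q\Zz$. Its kernel is a modulus containing $sm+\beta$. For the first claim, take $m$ divisible by $D\Psi(0)$ and $q=|\Psi(m)/\Psi(0)|$. For the second, take $q=|\Psi(m)|/D_0$ prime and large.
\end{proof}

\begin{proposition}
Let $1,y_1,\dots,y_l$ be linearly independent algebraic integers, with $l\geq1$, and let $Z=\{1\pm y_1,\dots,1\pm y_l\}$. Then $\wass_1(\nu_\mq,\mu_Z)\gg q^{-1/n}$ for infinitely many moduli. They can be taken prime under Bunyakovsky's conjecture.
\end{proposition}

\begin{proof}
Choose even integers $c_j$ such that $\beta=\sum c_jy_j$ generates $K$, and put $2k=\sum|c_j|$. Take $\mq\ni2m+\beta$ from Lemma~\ref{lm-moduli}. Both measures are laws of
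\[
S=e(\theta_0)\Sigma(\theta),\qquad \Sigma(\theta)=\sum_{j=1}^l(e(\theta_j)+e(-\theta_j)).
\]
For $\mu_Z$, the point $(\theta_0,\theta)$ is uniform on $(\Rr/\Zz)^{l+1}$. For $\nu_\mq$, it is a uniform multiple of $(1,\varpi(y_1),\dots,\varpi(y_l))/q$.

The function $f(z)=|z|^{2k}(z/|z|)^{2m}$ is $O(m)$-Lipschitz on the disc, and $f(S)=e(2m\theta_0)\Sigma(\theta)^{2k}$. Thus $\int f\,d\mu_Z=0$. The Fourier coefficients of $\Sigma^{2k}$ are non-negative, and the one at $(c_j)$ is at least $1$. By orthogonality, $\int f\,d\nu_\mq\geq1$.
\end{proof}

\section{Fourier analysis in the plane}\label{sec-fourier}

\subsection{Bessel functions}

The use of Bessel functions for sums of unit vectors goes back to Kluyver~\cite{kluyver}. In \cite{chr} they serve to study the limiting measures of Gaussian periods. We need the following classical facts about $J_h$, for $h\in\Zz$.

\begin{proposition}\label{pr-bessel}
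\leavevmode
\begin{enumerate}
\item For real $\rho$, we have $J_{-h}=(-1)^hJ_h$, $\sum_hJ_h(\rho)^2=1$ and $J_h(\rho)\ll|h|^{-1/3}$. For fixed $j$ and large $m$, we have $J_{m+j}(m)\asymp m^{-1/3}$.
\item If $\rho_j\geq0$ and $Y\geq(1+\eps)\max\rho_j$, then
\[
\sum_{h\in\Zz^d,\ |h|\geq Y}\ \prod_j|J_{h_j}(\rho_j)|=O(Y^{-\infty}).
\]
\item Let $T\geq1$, $\rho\asymp T$ and $h\ll T$. Define $\omega>0$ by $T\omega^2=T^{1/3}+|\rho-|h||$. Then
\[
|J_h(\rho)|+\omega^{-1}|J_h'(\rho)|\ll(T\omega)^{-1/2}.
\]
If $\rho\leq|h|$, the right-hand side can be multiplied by $(T\omega^3)^{-1}$.
\item Let $0<h<\rho\leq2h$ and $\Theta_h(\rho)=\sqrt{\rho^2-h^2}-h\arccos(h/\rho)-\pi/4$. Then
\[
J_h(\rho)=\sqrt{2/\pi}\,(\rho^2-h^2)^{-1/4}\bigl(\cos\Theta_h(\rho)+O(h^{1/2}(\rho-h)^{-3/2})\bigr).
\]
\end{enumerate}
\end{proposition}

See \cite[\S\S10.14, 10.19, 10.20, 10.23]{dlmf}. Part (2) follows from Kapteyn's inequality, and parts (3) and (4) from Olver's uniform Airy approximations. Note that $\Theta_h'(\rho)=(1-h^2/\rho^2)^{1/2}$.

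For a closed subgroup $\Gamma\subset(\Rr/\Zz)^d$ and $\xi=(\rho_je^{i\phi_j})_j\in\Cc^d$, the expansion $e^{i\rho\cos\alpha}=\sum i^hJ_h(\rho)e^{ih\alpha}$ gives
\begin{equation}\label{eq-Phi}
\Phi_\Gamma(\xi):=\Ee_{\theta\in\Gamma}\exp\Bigl(i\Re\sum_j\bar\xi_je(\theta_j)\Bigr)
=\sum_{h\in\Gamma^\perp}\prod_ji^{h_j}e^{-ih_j\phi_j}J_{h_j}(\rho_j).
\end{equation}
By Proposition~\ref{pr-bessel}\,(2), it follows that
\begin{equation}\label{eq-low}
\Phi_G(\xi)=\Phi_{H_Z}(\xi)+O(N^{-\infty})\qquad\text{if }\max|\xi_j|\leq N/2.
\end{equation}

Let $\eta=\nu_\mq-\mu_Z$ and $\widehat\eta(t)=\int e^{i\Re(\bar tz)}d\eta(z)$. Writing $\Jj_h=\prod_jJ_{h_j}$, we obtain from \eqref{eq-Phi}
\begin{equation}\label{eq-eta}
\widehat\eta(\rho e^{i\phi})=\sum_{L\in\Zz}i^Le^{-iL\phi}c_L(\rho),\qquad
c_L(\rho)=\sum_{\substack{h\in\Lambda\setminus R\\ \langle h\rangle=L}}\Jj_h(\rho).
\end{equation}

\subsection{Upper and lower bounds for the distance}

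Fix a smooth function $\psi_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\psi(\rho)=\psi_0(\rho)-\psi_0(2\rho)$. Let $\eta_T$ be the function with Fourier transform $\psi(|t|/T)\widehat\eta(t)$. We write $\|\eta_T\|_*$ for the infimum of $\|g_1\|_1+\|g_2\|_2$ over all decompositions $\eta_T=g_1+g_2$.

\begin{lemma}\label{lm-upper}
For any $T_1\geq1$, we have
\[
\wass_1(\nu_\mq,\mu_Z)\ll\frac1{T_1}+\sum_{T\leq T_1}\frac{\|\eta_T\|_*}{T}+O(N^{-\infty}),
\]
where $T$ runs over the numbers $2^aN/4$ with $a\geq1$.
\end{lemma}

\begin{proof}
It suffices to bound $\int f\,d\eta$ when $f$ is $O(1)$-Lipschitz and supported in a fixed disc. Let $k_T$ have Fourier transform $\psi_0(|t|/T)$. Then $f-f*k_T$ is $O(1/T)$ both in $L^\infty$ and in $L^2$. Hence
\[
\int f\,d\eta=\int f\cdot(k_{N/4}*\eta)+\sum_{T\leq T_1}\int f\eta_T+O(1/T_1).
\]
The first term is $O(N^{-\infty})$ by \eqref{eq-low}. Since $k_{T/4}*\eta_T=0$, we may replace $f$ by $f-f*k_{T/4}$ in the term indexed by $T$.
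\end{proof}

For lower bounds we use the test functions
\[
f_{L,\rho}(z)=\frac1{2\pi}\int_0^{2\pi}\exp\bigl(iL\phi+i\rho\Re(e^{-i\phi}z)\bigr)\,d\phi.
\]
By \eqref{eq-eta}, they satisfy $\int f_{L,\rho}\,d\eta=i^Lc_L(\rho)$.

\begin{lemma}\label{lm-lower}
For $L\geq2$ and $\rho>0$, we have $\wass_1(\nu_\mq,\mu_Z)\gg L^{1/3}\rho^{-1}|c_L(\rho)|$.
\end{lemma}

\begin{proof}
We have $|f_{L,\rho}(z)|=|J_L(\rho|z|)|$. The derivatives of $f_{L,\rho}$ in $z$ and $\bar z$ are $\frac{i\rho}{2}f_{L\mp1,\rho}$. So $f_{L,\rho}$ is $O(\rho L^{-1/3})$-Lipschitz.
\end{proof}

\section{Roots of a generic polynomial}\label{sec-generic}

\subsection{Statement of the result}

We call a monic polynomial in $\Zz[X]$ of degree $d$ \emph{generic} if its Galois group is $\mathfrak{S}_d$ and the sum of its roots is non-zero. Ordered by height, such polynomials have density one. Their roots are linearly independent over $\Qq$. Indeed, $R\otimes\Qq$ is a subrepresentation of $\Qq^d$, and it contains neither $(1,\dots,1)$ nor $(1,-1,0,\dots,0)$.

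\begin{theorem}\label{th-generic}
Let $Z$ be the set of roots of a generic polynomial of degree $d\geq3$, and let
\[
\kappa=\min\Bigl(\frac d2,\frac{d+2}3\Bigr).
\]
\begin{enumerate}
\item For all moduli, and in particular for all primes of degree one, we have
\[
\wass_1(\nu_\mq,\mu_Z)\ll q^{-\kappa/d!}
\]
if $d\geq5$. For $d=3$ and $d=4$, the same holds with an extra factor $(\log 2q)^2$.
\item For infinitely many moduli, we have $\wass_1(\nu_\mq,\mu_Z)\gg q^{-\kappa/d!}$. They can be taken prime under Bunyakovsky's conjecture.
\end{enumerate}
\end{theorem}

For $d=2$, the formula gives $\kappa=1$, which is \eqref{eq-ku}. The value $d/2$ reflects the typical size of $\Jj_h$. The value $(d+2)/3$ comes from relations $h$ whose $d$ Bessel factors reach their turning points together.

\subsection{Two ingredients}

The first ingredient bounds the contribution of a single relation. It is proved in the Appendix.

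\begin{proposition}\label{pr-one}
Let $d\geq3$, $T\geq2$ and $h\in\Zz^d$ with $|h|\leq4T$. Let $g_h$ be the function with Fourier transform $\psi(\rho/T)i^{\langle h\rangle}e^{-i\langle h\rangle\phi}\Jj_h(\rho)$ at $\rho e^{i\phi}$. Then $\|g_h\|_1\ll T^{1-\kappa}$, with an extra factor $\log T$ if $d=4$.
\end{proposition}

The second shows that $\Lambda$ cannot contain many independent short vectors. Put $P=q^{1/d!}$.

\begin{lemma}\label{lm-res}
If $j\geq1$ and $h^{(1)},\dots,h^{(j)}\in\Lambda$ are linearly independent, then
\[
|h^{(1)}|\cdots|h^{(j)}|\gg P^{j!}.
\]
\end{lemma}

\begin{proof}
Let $e_k$ be the elementary symmetric polynomials, and let $s_k=e_k(x_1,\dots,x_d)\in\Zz$. Consider the forms
\[
F_k=s_1^ke_k-s_ke_1^k,\qquad2\leq k\leq d.
\]
Since $s_1\neq0$, their common zeros in $\mathbf{P}^{d-1}(\Cc)$ are the permutations of $[x_1:\dots:x_d]$. None of these lies on a rational hyperplane. So none lies on the linear space $V_{d+1}$, of dimension $d-1-j$, defined by the forms $h^{(1)}\cdot X,\dots,h^{(j)}\cdot X$.

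For $k=d,d-1,\dots,j+1$, we construct forms
\[
\widetilde F_k=F_k+\sum_{2\leq l<k}a_{k,l}F_l
\]
such that $V_k=V_{k+1}\cap\{\widetilde F_k=0\}$ has smaller dimension than $V_{k+1}$. Here $a_{k,l}$ is a form of degree $k-l$ with integer coefficients of size $O_d(1)$.

Suppose that $V_{k+1}$ has been constructed. The forms $F_2,\dots,F_k$ have no common zero on it, since all the $F_l$ would vanish at such a point. By B\'ezout's theorem, $V_{k+1}$ has $O_d(1)$ irreducible components, and we choose a point on each. The value of $\widetilde F_k$ at each of these points is a non-zero affine function of the coefficients of the $a_{k,l}$. Some choice of bounded integers makes all these values non-zero, as required.

Thus $V_{j+1}$ is empty. The resultant $\mathscr{R}$ of $\widetilde F_{j+1},\dots,\widetilde F_d$ and the $j$ linear forms is therefore a non-zero integer. We use two standard properties of resultants~\cite{jouanolou}. First, $\mathscr{R}$ is homogeneous of degree $(j+1)\cdots d=d!/j!$ in each linear form. Second, for some $m$ depending only on $d$, the polynomial $\mathscr{R}e_1^m$ lies in the ideal of $\Zz[X_1,\dots,X_d]$ generated by the $d$ forms. Evaluating at $(x_1,\dots,x_d)$ gives $\mathscr{R}s_1^m\in\mq\cap\Zz=q\Zz$. Hence
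\[
q\ll|\mathscr{R}|\ll(|h^{(1)}|\cdots|h^{(j)}|)^{d!/j!}.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound}

We apply Lemma~\ref{lm-upper} with $T_1=P^\kappa$, so that $P\ll N\ll T\leq P^\kappa$. Let $\Lambda_T$ be the set of non-zero $h\in\Lambda$ with $|h|\leq4T$. By \eqref{eq-eta} and Proposition~\ref{pr-bessel}\,(2), the function $\eta_T$ equals $\sum_{h\in\Lambda_T}g_h$ up to an error $O(T^{-\infty})$ in $L^2$.

\emph{The case $d\geq4$.} Suppose that $\Lambda_T$ spans a space of dimension $j\geq1$, and let $\lambda_1,\dots,\lambda_d$ be the successive minima of $\Lambda$. The usual lattice point estimate and Lemma~\ref{lm-res} give
\[
|\Lambda_T|\ll\frac{T^j}{\lambda_1\cdots\lambda_j}\ll T^jP^{-j!}.
\]
By Proposition~\ref{pr-one}, the scale $T$ contributes $O(T^{j-\kappa}P^{-j!})$, times $\log q$ if $d=4$. There are three cases.
\begin{itemize}
\item If $j\leq2$, this is $P^{-\kappa}(T/P)^{j-\kappa}$. The sum over $T$ is $O(P^{-\kappa})$, with one more logarithm if $\kappa=2$, that is, if $d=4$.
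\item If $3\leq j\leq\kappa$, it is $\ll P^{j-\kappa-j!}\leq P^{-\kappa-3}$.
\item If $j\geq3$ and $j>\kappa$, it is at most $P^{\kappa(j-\kappa)-j!}\leq P^{-\kappa-2}$, because
\[
\kappa(j+1-\kappa)\leq(j+1)^2/4\leq j!-2.
\]
\end{itemize}
There are $O(\log q)$ scales, so the bound follows.

\emph{The case $d=3$.} Now $T\leq P^{3/2}=q^{1/4}$, while $\lambda_3\gg P^2$ by Lemma~\ref{lm-res}. So $\Lambda_T$ lies in a plane. It does not span the plane $\langle h\rangle=0$. Otherwise $\Lambda$ would contain $(I,-I,0)$ for some integer $0<I\ll T^2$, and $q$ would divide $I\,N_{K/\Qq}(x_1-x_2)$, which is too small. Consequently the elements of $\Lambda_T$ with a given value of $\langle h\rangle$ lie on a line, and there are $O(T/N)$ of them.

Let $D(h)=\max|h_j|-\min|h_j|$. For $D\geq N$, the $h\in\Lambda_T$ with $D(h)\leq D$ are coplanar, $N$-separated, and within $O(D)$ of one of four lines. Their number is thus $O(TD/N^2)$. By Proposition~\ref{pr-one}, those with $D(h)\leq N$ contribute $O(T^{-1/2}/N)=O(N^{-3/2})$.

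For the others we use the $L^2$-norm. For any $\rho$, some $|h_j|$ is at distance at least $D(h)/2$ from $\rho$. Proposition~\ref{pr-bessel}\,(3) therefore gives
\[
\frac1T\int_{T/2}^{2T}\Jj_h(\rho)^2\,d\rho\ll T^{-5/2}D(h)^{-1/2}\log T.
\]
Functions $g_h$ with different values of $\langle h\rangle$ are orthogonal. By Plancherel's formula and Cauchy--Schwarz,
\[
\frac1{T^2}\Bigl\|\sum_{D(h)>N}g_h\Bigr\|_2^2
\ll\frac TN\,T^{-5/2}\log T\sum_{D(h)>N}D(h)^{-1/2}
\ll\frac{\log T}{N^3},
\]
where the sums run over $\Lambda_T$ and the last one is $O(T^{3/2}/N^2)$. Summing the square roots over $T$ gives $O(P^{-3/2}(\log q)^{3/2})$.\qed

\subsection{Proof of the lower bound}

By linear independence, $\beta=\sum jx_j$ has $d!$ conjugates, so it generates $K$. Lemma~\ref{lm-moduli}, with $s=s_1$, gives moduli such that $q\asymp m^{d!}$ and
\[
h=(m+1,\dots,m+d)\in\Lambda.
\]
Put $L=\langle h\rangle$. If $h'\neq h$ is in $\Lambda$ and $\langle h'\rangle=L$, then $h'-h$ has sum zero and norm at least $N\gg m$. So some coordinate of $h'$ exceeds $(1+3c)m$, for a small constant $c>0$. By Proposition~\ref{pr-bessel}\,(2),
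\begin{equation}\label{eq-isolate}
c_L(\rho)=\Jj_h(\rho)+O(m^{-\infty})\qquad\text{for }\rho\leq(1+2c)m.
\end{equation}
Thus $c_L(m)\asymp m^{-d/3}$, and Lemma~\ref{lm-lower} gives $\wass_1(\nu_\mq,\mu_Z)\gg m^{-(d+2)/3}$. This settles the case $d\geq4$.

For $d=3$, fix a non-zero smooth function $\chi\geq0$ supported in $[1+c,1+2c]$, and put
\[
f=\int\chi(\rho/m)e^{-i\Theta_m(\rho)}f_{L,\rho}\,d\rho.
\]
On this range, $\Theta_{m+j}=\Theta_m-j\alpha+O(1/m)$, where $\alpha=\arccos(m/\rho)$ is small. Expand $\Jj_h$ by Proposition~\ref{pr-bessel}\,(4). In the product of the three cosines, $e^{i\Theta_m}$ has coefficient $(1+e^{-2i\alpha}+e^{-4i\alpha})/8$, whose real part is $\gg1$. The other powers of $e^{i\Theta_m}$ give negligible integrals, since $\Theta_m'\asymp1$. With \eqref{eq-isolate}, we get $|\int f\,d\eta|\gg m^{-1/2}$.

Write $\Theta_m(mu)=m\vartheta(u)-\pi/4$, so that $\vartheta'(u)^2=1-u^{-2}$. Substitute $\rho e^{i\phi}=mw$ and recall that $L=3m+6$. Each first derivative of $f$ at $z$ becomes $m^2$ times an integral over $w\in\Cc$ with a fixed smooth amplitude and phase
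\[
m\bigl(3\arg w-\vartheta(|w|)+\Re(\bar wz)\bigr).
\]
The Hessian determinant of the bracket is $\vartheta'\vartheta''/|w|-9/|w|^4=-8/|w|^4\neq0$. By stationary phase \cite[Ch.\,VIII]{stein}, the integral is $O(1/m)$, uniformly for $|z|\leq3$. So $f$ is $O(m)$-Lipschitz, and $\wass_1(\nu_\mq,\mu_Z)\gg m^{-3/2}$.\qed

\section{Split sets and Gaussian periods}\label{sec-few}

\subsection{Statement of the results}

We say that $Z$ is \emph{almost free} if $R\subset\Zz\cdot(1,\dots,1)$. Examples are the linearly independent sets, and the set $\mmu_d$ of $d$-th roots of unity for $d$ prime.

For an integer $b\geq1$, we say that $Z$ is \emph{$b$-split} if it has a partition into sets $Y$ of size at most $b$ with the following property. For each $Y$, some $\Qq$-linear form $\ell_Y\colon K\to\Qq$ vanishes on $Z\setminus Y$ and takes non-zero values with distinct absolute values on $Y$. These forms are independent on the span of $Z$, so $r\geq d/b$.

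A linearly independent set is $1$-split. An almost free set with $d\geq3$ is $5$-split: use parts of size $3$, $4$ or $5$, with the values $(1,2,-3)$, $(1,2,3,-6)$ or $(1,2,3,4,-10)$.

\begin{theorem}\label{th-few}
Assume one of the following:
\begin{enumerate}
\item $Z$ is almost free, $r\geq4$, and $\kappa=2r/(r+2)$;
\item $Z$ is $b$-split, and $\kappa=d^{1/3}/(60b^2)$.
\end{enumerate}
Then, for all moduli,
\[
\wass_1(\nu_\mq,\mu_Z)\ll N^{-\kappa}\ll q^{-\kappa/n}.
\]
Moreover, for $0<\eps<1$, we have $\wass_1(\nu_\mq,\mu_Z)\ll q^{-(1-\eps)\kappa/r}$ for all but $O(X^{1-\eps})$ prime moduli with $X<q\leq2X$.
\end{theorem}

For a generic polynomial and almost all primes, this replaces the exponent $1/d!$ by any number below $\max(2/(d+2),d^{-2/3}/60)$.

\begin{theorem}\label{th-gauss}
Let $Z=\mmu_d$ with $d\geq3$. Let $\alpha_d$ be the supremum of the $\alpha$ such that $\wass_1(\nu_\mq,\mu_Z)\ll q^{-\alpha}$ for all primes $\mq$ of degree one. If $\omega(d)$ is the number of distinct prime factors of $d$, then
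\[
\alpha_d\geq\frac{d^{1/3}}{60\cdot25^{\omega(d)}\varphi(d)}=d^{-2/3-o(1)}.
\]
If $d\geq5$ is prime, then also
\[
\frac2{d+1}\leq\alpha_d\leq\frac{6d+10}{15(d-1)}.
\]
In particular, $\alpha_d<1/2$ for all primes $d\geq13$.
\end{theorem}

The bound \eqref{eq-ku} gives $\alpha_d\geq1/\varphi(d)$. We have not optimized the constants. For prime $d$, the first lower bound overtakes the second only beyond $d=10^{10}$.

The last assertion of Theorem~\ref{th-few} follows from the first. Put $Y=X^{(1-\eps)/r}$. There are $O(Y^r)$ non-zero values $\gamma(h)$ with $|h|\leq Y$. Each has norm $O(X^n)$, and so lies in $O(1)$ primes of norm larger than $X$. Hence $N>Y$ for all but $O(X^{1-\eps})$ of these primes.

\subsection{Almost free sets}

Case (1) is an analogue of the classical bound for lattice points in convex bodies~\cite{hlawka}. Let $\rho\geq N/4$, and partition $\Zz$ into intervals $I$ of $N$ consecutive integers. Proposition~\ref{pr-bessel}\,(2) and (3) give
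\[
\sum_I\max_{h\in I}|J_h(\rho)|\ll\rho^{-1/3}+\sum_{1\leq a\ll\rho/N}(\rho aN)^{-1/4}\ll\rho^{-1/3}+\frac{\rho^{1/2}}N.
\]
Let $E$ be the $r$-th power of the last expression, and put $w(h)=\prod_{j\leq r}|J_{h_j}(\rho)|$. The sum of $w$ over a set of vectors is then $O(E)$, provided that their projections to $\Zz^r$ are $N/r$-separated.

If $R=0$, this gives $\widehat\eta(\rho e^{i\phi})\ll E$. Otherwise $r=d-1$. The separation property then holds for the $h\in\Lambda$ with a given value of $\langle h\rangle$, and also for those with a given value of $h_d$. By Cauchy--Schwarz,
\[
\sum_L|c_L(\rho)|^2\ll E\sum_{h\in\Lambda}w(h)J_{h_d}(\rho)^2\ll E^2\sum_{h_d\in\Zz}J_{h_d}(\rho)^2=E^2.
\]
In both cases, Plancherel's formula yields $\|\eta_T\|_2/T\ll T^{-r/3}+T^{r/2}N^{-r}$. We apply Lemma~\ref{lm-upper} with $T_1=N^{2r/(r+2)}$. Since $r/3\geq2r/(r+2)$ for $r\geq4$, this proves case (1).

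\subsection{Split sets}

In case (2) we must bound $\widehat\nu_\mq(t)$ when $|t|$ is a large power of $N$. We follow the pattern of the Vinogradov--Korobov method \cite[\S8.5]{ik}: shift, expand by Taylor's formula, and apply a mean value theorem. That method relies on the periodicity of Weyl sums in their coefficients, which is not available for a general lattice. Instead we use many independent copies of the sum, with dilated shifts, so that the Taylor coefficients spread over a large box.

Assume that $Z$ is $b$-split. Put $B=5b^2$. Let $A\in\Cc^d$ be the sum of $B$ independent copies of $(e(\theta_j))_j$, with $\theta$ uniform on $G$.

\begin{lemma}\label{lm-A}
We have $\widehat\mu_Z(t)\ll(1+|t|)^{-d/(2b^2)}$. Moreover, $A$ lies in any given cube of side $1/N$ with probability $O(N^{-2d})$.
\end{lemma}

\begin{proof}
Scale each $\ell_Y$ to be integral on $Z$. The Haar measure of $H_Z$ is invariant under translation by $(s\ell_Y(x_j))_j$, for all real $s$. Averaging over these translations gives
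\[
|\Phi_{H_Z}(\xi)|\leq\sup_\theta\prod_Y\Bigl|\int_0^1\exp\Bigl(i\Re\sum_{x_j\in Y}\bar\xi_je(\theta_j+s\ell_Y(x_j))\Bigr)ds\Bigr|.
\]
Each phase is a trigonometric polynomial with the $2|Y|$ distinct non-zero frequencies $\pm\ell_Y(x_j)$. Let $\xi_Y=(\xi_j)_{x_j\in Y}$. A Vandermonde determinant shows that, at every point, one of the first $2|Y|$ derivatives of the phase is $\gg|\xi_Y|$. Van der Corput's lemma \cite[Ch.\,VIII]{stein}, applied on $O(1)$ intervals, gives
\[
\Phi_{H_Z}(\xi)\ll\prod_Y(1+|\xi_Y|)^{-1/(2b)}.
\]
There are at least $d/b$ parts, so the first claim follows. Since $B/(2b)>2b$, we also see that $|\Phi_{H_Z}|^B$ is integrable on $\Cc^d$.

For the second claim we use Esseen's argument. Majorize the indicator function of the cube by a non-negative function of integral $O(N^{-2d})$ whose Fourier transform is supported in $\max|\xi_j|\leq N/2$. The probability is then $\ll N^{-2d}\int|\Phi_G|^B$, where the integral is over this region. By \eqref{eq-low}, the integral is $O(1)$.
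\end{proof}

The mean value theorem we need is a consequence of decoupling.

\begin{lemma}\label{lm-mean}
Let $l\geq2$ and $M\geq1$ be integers, and let $s=l(l+1)/2$. Let $\sigma$ be a complex measure on $[-1,1]^r$ such that $|\sigma|$ gives mass $O(M^{-r})$ to every cube of side $1/M$. Then the mean value of
\[
\Bigl|\int e\Bigl(\sum_{j=1}^r\sum_{m=1}^l\alpha_{j,m}y_j^m\Bigr)d\sigma(y)\Bigr|^{2s}
\]
over any box in $\Rr^{rl}$ with all sides $\gg M^l$ is $\ll_{l,\eps}M^{-rs+\eps}$.
\end{lemma}

\begin{proof}
For a measure $\lambda$ on $[0,1]$, put $\mathscr{E}\lambda(\alpha)=\int e(\alpha_1y+\dots+\alpha_ly^l)\,d\lambda(y)$. Let $w(\alpha)=(1+|\alpha-\alpha_0|/M^l)^{-100l}$, with $\alpha_0\in\Rr^l$. Bourgain, Demeter and Guth \cite[Th.\,1.2]{bdg} proved that
\[
\|\mathscr{E}\lambda\|_{L^{2s}(w)}\ll_{l,\eps}M^\eps\Bigl(\sum_I\|\mathscr{E}(\lambda|_I)\|_{L^{2s}(w)}^2\Bigr)^{1/2},
\]
where $I$ runs over the partition into intervals of length $1/M$. Their statement is for measures with a density. It extends to finite measures by approximation, and to $[-1,1]$ by symmetry. H\"older's inequality then gives
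\[
\int|\mathscr{E}\lambda|^{2s}w\ll M^{s-1+\eps}\sum_I\int|\mathscr{E}(\lambda|_I)|^{2s}w.
\]
Apply this to each of the $r$ groups of variables in turn, using a product of $r$ such weights. We obtain $O(M^r)$ integrals, each with integrand $O(M^{-2rs})$ times the weight. The mean over a cube of side $M^l$ is therefore $\ll M^{r(s-1)+r-2rs+\eps}=M^{-rs+\eps}$. Finally, cover the box by such cubes.
\end{proof}

\begin{proposition}\label{pr-vino}
Let $|t|=N^\tau$ with $1/2\leq\tau\leq\tau_0$. Then
\[
\widehat\nu_\mq(t)\ll_{\tau_0}N^{-d/(200000\,b^6\tau^2)}.
\]
\end{proposition}

\begin{proof}
Let $T=|t|$, and choose an even integer $k$ with $16b\tau\leq k\leq20b\tau$. Implied constants may depend on $k$, which is bounded. Put
\[
\beta=N^{-1/2},\qquad M=\lfloor T^{1/k}\rfloor,\qquad U=\lfloor(N^{1/2}T^{-1/k})^{1/k}\rfloor,\qquad Q=U^k.
\]
Then $M\leq N^{1/16}$, $1\leq Q\leq N$ and $Q\beta\asymp T^{-1/k}$.

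\emph{Step 1: the shifts.} Number $Z$ so that $x_1,\dots,x_r$ are independent. Let $y$ be uniform among the points of $[-1,1]^d$ such that $\beta y\in G$ modulo $\Zz^d$.

The torus $H_Z$ is covered by $O(\beta^{-r})$ sets of diameter $\beta$. By the pigeonhole principle and a translation, $y$ takes $\gg\beta^r|G|$ values. On the other hand, $\Lambda$ contains no non-zero vector of norm less than $N$ supported on the first $r$ coordinates. So, for $\delta\geq1/N$, the proportion of $\theta\in G$ with $(\theta_1,\dots,\theta_r)$ in a given cube of side $\delta$ is $O(\delta^r)$, as one sees with a trigonometric majorant of degree less than $N$. Taking $\delta=\beta/M$, we find that $(y_1,\dots,y_r)$ lies in a given cube of side $1/M$ with probability $O(M^{-r})$.

\emph{Step 2: Taylor expansion.} For every $v\in G$, translation invariance gives
\[
\widehat\nu_\mq(t)^B=\Ee\exp\Bigl(i\Re\Bigl(\bar t\sum_jA_je(v_j)\Bigr)\Bigr).
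\]
Take independent copies $A^{(a,l)}$ of $A$, for $1\leq a,l\leq k$. Multiply these identities for $v=lU^a\beta y$, and average over $y$. This gives
\[
\widehat\nu_\mq(t)^{Bk^2}=\Ee_A\Ee_y\,e\Bigl(\sum_jf_j(y_j)\Bigr),\qquad
f_j(u)=\frac1{2\pi}\Re\Bigl(\bar t\sum_{a,l}A_j^{(a,l)}e(lU^a\beta u)\Bigr).
\]
For each $m$ we have $f_j^{(m)}\ll_mT(Q\beta)^m\asymp_mT^{1-m/k}$ on $\Rr$. The Taylor coefficients of $f_j$ at $0$, for $1\leq m\leq k$, are
\begin{equation}\label{eq-taylor}
\alpha_{j,m}=\frac{(2\pi)^{m-1}}{m!}\,T\beta^m\sum_{a=1}^kU^{am}X_{j,m}^{(a)},\qquad
X_{j,m}^{(a)}=\Re\Bigl(\frac{i^m\bar t}{T}\sum_{l=1}^kl^mA_j^{(a,l)}\Bigr).
\end{equation}
Let $\alpha'$ be the sum of $\alpha$ and an independent uniform point of $[0,1]^{dk}$. It lies in a fixed box $\mathscr{B}$ with sides $\asymp T(Q\beta)^m\asymp T^{1-m/k}$.

The remainder
\[
F(y)=\sum_j\Bigl(f_j(y_j)-f_j(0)-\sum_{m=1}^k\alpha'_{j,m}y_j^m\Bigr)
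\]
has derivatives of each order bounded on $[-2,2]^d$, uniformly in the random data. Multiply $e(F)$ by a smooth cutoff equal to $1$ on $[-1,1]^d$, and expand the product in a Fourier series of period $4$. The coefficient at $\lambda\in\Zz^d$ is uniformly $O((1+|\lambda|)^{-d-1})$. Hence
\begin{equation}\label{eq-W}
|\widehat\nu_\mq(t)|^{Bk^2}\ll\sup_\lambda\Ee|W_\lambda(\alpha')|,\qquad
W_\lambda(\alpha)=\Ee_y\,e\Bigl(\frac{\lambda\cdot y}4+\sum_{j,m}\alpha_{j,m}y_j^m\Bigr).
\end{equation}

\emph{Step 3: the coefficients are spread out.} The vectors $X^{(a)}\in\Rr^{dk}$ are independent and bounded. The matrix $(l^m)_{1\leq l,m\leq k}$ is invertible. So, by Lemma~\ref{lm-A}, the probability that $X^{(a)}$ lies in a box with all sides at least $1/N$ is at most a constant times its volume.

Suppose that $(\sum_aU^{am}X^{(a)}_{j,m})_{j,m}$ lies in a given unit cube. Once $X^{(k)},\dots,X^{(a+1)}$ are fixed, this confines $X^{(a)}_{j,m}$ to an interval of length $O(U^{-m})$, and $U^{-m}\geq1/N$. Taking $a=k,k-1,\dots,1$ in turn, we see that the event has probability $O(\prod_{j,m}Q^{-m})$.

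By \eqref{eq-taylor}, the probability that $\alpha$ lies in a given unit cube is therefore
\[
\ll\prod_{j,m}\frac{\max(1,(T\beta^m)^{-1})}{Q^m}
\asymp\frac1{\operatorname{vol}(\mathscr{B})}\prod_{j,m}\max(1,N^{\tau-m/2})
\leq\frac{N^{d\tau^2}}{\operatorname{vol}(\mathscr{B})}.
\]
Here we used $\sum_{m\geq1}\max(0,\tau-m/2)\leq\tau^2$. The same bound holds for the density of $\alpha'$.

\emph{Step 4: the mean value.} Let $l=k/2$ and $s=l(l+1)/2\geq k^2/8$. The sides of $\mathscr{B}$ with $m\leq l$ are $\gg T^{1/2}\geq M^l$. Fix all coordinates other than those with $j\leq r$ and $m\leq l$, and absorb their phases, together with that of $\lambda$, in the measure. By Step~1, Lemma~\ref{lm-mean} applies. So the mean of $|W_\lambda|^{2s}$ over $\mathscr{B}$ is $O(M^{-rs+\eps})$, uniformly in $\lambda$. By \eqref{eq-W}, H\"older's inequality and Step~3,
\[
|\widehat\nu_\mq(t)|^{2sBk^2}\ll N^{d\tau^2}M^{-rs+\eps}.
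\]
We have $M^{rs}\asymp N^{\tau rs/k}$ and $\tau rs/k\geq\tau rk/8\geq2d\tau^2$. The right-hand side is thus $O(M^{-rs/2+\eps})$, and
\[
\widehat\nu_\mq(t)\ll M^{-r/(5Bk^2)}\ll N^{-\tau r/(5Bk^3)}.
\]
It remains to insert $r\geq d/b$, $B=5b^2$ and $k\leq20b\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-few}, case \textup{(2)}]
If $\kappa\leq1$, apply Lemma~\ref{lm-upper} with $T_1=N/4$. Otherwise take $T_1=N^\kappa$. The relevant frequencies satisfy $N/4\leq|t|\leq2N^\kappa$, so $1/2\leq\tau\leq1.01\kappa$ for large $N$. Since $d/b^6=216000\kappa^3$, Proposition~\ref{pr-vino} gives $\widehat\nu_\mq(t)\ll N^{-1.05\kappa}$. Lemma~\ref{lm-A} gives the same bound for $\widehat\mu_Z(t)$. By Plancherel's formula, each of the $O(\log N)$ scales contributes $O(N^{-1.05\kappa})$.
\end{proof}

\subsection{Gaussian periods}

The bound $\alpha_d\geq2/(d+1)$ is case (1) of Theorem~\ref{th-few}, with $r=n=d-1$.

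Now let $d=\prod p^{a_p}$ be arbitrary. Put $Z_p=\mmu_{p^{a_p}}$ for odd $p\mid d$. If $d$ is even, put $Z_2=\{e(j/2^{a_2})\mid0\leq j<2^{a_2-1}\}$, which is a linearly independent set. Let $Z^+$ be the product of the sets $Z_p$. For odd $d$, we have $Z^+=\mmu_d$. For even $d$, the set $\mmu_d$ is the disjoint union of $Z^+$ and $-Z^+$, so both measures for $\mmu_d$ are the images under $z\mapsto2\Re z$ of those for $Z^+$. The first bound of Theorem~\ref{th-gauss} therefore follows from case (2) and the next lemma.

\begin{lemma}
If $d$ has $w$ distinct odd prime factors, then $Z^+$ is $5^w$-split.
\end{lemma}

\begin{proof}
For odd $p$, a function $Z_p\to\Qq$ extends to a linear form on $\Qq(Z_p)$ exactly when its sum over each coset of $\mmu_p$ is zero. Partition each coset into sets of size $3$, $4$ or $5$, and partition $Z_2$ into singletons. The products $Y=\prod Y_p$ of these sets partition $Z^+$.

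Since $K=\bigotimes\Qq(Z_p)$, we may take $\ell_Y=\bigotimes\ell_p$, where $\ell_p$ vanishes on $Z_p\setminus Y_p$ and, for odd $p$, has sum zero on $Y_p$. For odd $p$ we have $|Y_p|\geq3$, so the values of $\ell_p$ on $Y_p$ are non-zero and pairwise non-proportional linear functions of $\ell_p$. Each condition $\ell_Y(x)\neq0$ or $\ell_Y(x)\neq\pm\ell_Y(x')$, for $x\neq x'$ in $Y$, thus excludes the zeros of a non-zero polynomial. A generic rational choice satisfies them all.
\end{proof}

For the upper bound on $\alpha_d$, we again bring the Bessel factors close to their turning points.

\begin{proposition}\label{pr-gauss-low}
Let $d\geq5$ be prime, $Z=\mmu_d$ and $1/3\leq\theta<1$. Let $\mq=(\beta)$ be a modulus such that every conjugate of $\beta$ is $M+O(M^\theta)$, for some large real number $M$. Then
\[
\wass_1(\nu_\mq,\mu_Z)\gg M^{-2/3-d(1+\theta)/4}.
\]
\end{proposition}

\begin{proof}
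Let $x_j=\zeta^{j-1}$ with $\zeta=e(1/d)$. Put $m=\lfloor M/2\rfloor$ and $\Delta=m^\theta$. We can write $\beta=2m+\gamma(a)$ with $a\in\Zz^d$ and $|a|\ll\Delta$. Then $h=(-m,m,\dots,m)-a$ satisfies $\gamma(h)=-\beta$. Put $L=\langle h\rangle=(d-2)m+O(\Delta)$.

Fix a small $\eps>0$. Let $h'\in\Lambda\setminus R$ satisfy $\langle h'\rangle=L$ and $|h'|\leq(1+\eps)m$. The numbers $(1+\eps)m-h'_j$ are non-negative, and their sum is $(2+d\eps)m+O(\Delta)$. Since $\sum x_j=0$, every conjugate of the non-zero algebraic integer $u=-\gamma(h')/\beta$ lies within $O(\eps)$ of the convex hull of $\mmu_d$. The ring $\Oo$ is discrete in $K\otimes\Rr$, so for small $\eps$ all these conjugates lie in the convex hull itself. By Kronecker's theorem $u$ is a root of unity, and hence $u\in\mmu_d$. Since $\langle h'\rangle=\langle h\rangle$, the vector $h'$ is one of the $d$ cyclic shifts of $h$. All these shifts lie in $\Lambda$, so
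\[
c_L(\rho)=d\,\Jj_h(\rho)+O(m^{-\infty})\qquad\text{for }\rho=m+O(\Delta).
\]

Let $C$ be a large constant, and let $\rho$ range over $[m+C\Delta,m+2C\Delta]$. In Proposition~\ref{pr-bessel}\,(4), applied to each $|h_j|$, the error term is $O(C^{-3/2})$. Each phase has derivative $\asymp(C\Delta/m)^{1/2}$ and total variation $\gg C^{3/2}$. So each cosine is smaller than $\delta$ in absolute value for a proportion $O(\delta)$ of the $\rho$. Taking $\delta$ small and then $C$ large, we find $\rho$ with $|\Jj_h(\rho)|\gg(m\Delta)^{-d/4}$. Lemma~\ref{lm-lower} concludes the proof.
\end{proof}

We finally need primes in narrow sectors. Let $K/\Qq$ be Galois of degree $n$, and let $0<\delta<2/(5n)$. Fix a basis $\chi_1,\dots,\chi_{n-1}$ of the unramified Hecke characters of infinite order, normalized to be trivial on $\Qq$. Then there are infinitely many principal primes $\mq$ of degree one with $\chi_j(\mq)=1+O(q^{-\delta})$ for all $j$. This comes from work of Duke~\cite{duke} and Coleman~\cite{coleman}; see \cite[Th.\,1.1]{kopsz} for this form.

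For $K=\Qq(\mmu_d)$, these characters identify $(K\otimes\Rr)^\times/(\Rr_{>0}\Oo^\times)$ with a torus of dimension $n-1$. Put $M=q^{1/n}$. Such a prime therefore has a generator whose conjugates are all $M(1+O(q^{-\delta}))$. So Proposition~\ref{pr-gauss-low} applies to infinitely many primes for any $\theta$ with $3/5<\theta<1$. This gives
\[
\alpha_d\leq\frac{2/3+2d/5}{d-1}=\frac{6d+10}{15(d-1)},
\]
and completes the proof of Theorem~\ref{th-gauss}.

One can also take $\beta=M-\zeta$, with $M$ an integer, and $\theta=1/3$. This gives the stronger lower bound $q^{-(d+2)/(3(d-1))}$ for the moduli of norm $q=(M^d-1)/(M-1)$. Infinitely many of these are prime under Bunyakovsky's conjecture.

\section*{Appendix: proof of Proposition~\ref{pr-one}}

We cut $g_h$ into pieces concentrated on thin annuli. We then pass from $L^2$ to $L^1$ by a weighted Cauchy--Schwarz inequality, in the manner of Carlson and Beurling.

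\emph{Localization.} The function $\delta(\rho)=T^{1/3}+\min_j|\rho-|h_j||$ is $1$-Lipschitz. A Whitney partition of unity writes $\psi(\rho/T)$ as a sum of smooth functions $\chi$, with $O(1)$ terms for each dyadic $\Delta$ in the range $T^{1/3}\leq\Delta\ll T$. Each term is supported on an interval $I\subset[T/2,2T]$ of length $O(\Delta)$ on which $\delta\asymp\Delta$, and satisfies $\chi^{(m)}\ll\Delta^{-m}$ for $m\leq2$.

Fix one such term and a point $\rho_0\in I$. Put
\[
\tau=\Bigl(\frac\Delta T\Bigr)^{1/2},\qquad
\omega_j=\Bigl(\frac{T^{1/3}+|\rho_0-|h_j||}{T}\Bigr)^{1/2},\qquad
A_j=(T\omega_j)^{-1/2}.
\]
Then $\tau\ll\omega_j\ll1$, $1/\Delta\leq\tau$ and $1/T\leq\tau^3$. Proposition~\ref{pr-bessel}\,(3) holds throughout $I$ with $\omega_j$ in place of $\omega$.

\emph{One Bessel factor.} We claim that, on $I$, the function $J=J_{h_j}$ is a sum of at most two terms $e^{i\xi\rho}a(\rho)$, where $\xi$ is real, $\xi\ll\omega_j$, and $a^{(m)}\ll A_j\tau^m$ for $0\leq m\leq2$.

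Bessel's equation $J''=-J'/\rho-(1-h_j^2/\rho^2)J$ shows that $J^{(m)}\ll A_j\omega_j^m$ for $m\leq2$. If $|h_j|\geq\sup I$, we gain a factor $(T\omega_j^3)^{-1}\leq(\tau/\omega_j)^3$. If $\rho_0-\Delta<|h_j|<\sup I$, then $\omega_j\asymp\tau$. In both cases we can take $\xi=0$ and $a=J$.

If $|h_j|\leq\rho_0-\Delta$, let $\xi=(1-h_j^2/\rho_0^2)^{1/2}\asymp\omega_j$, and put
\[
J^\pm=\frac12\Bigl(J\pm\frac{J'}{i\xi}\Bigr),\qquad
E=J''+\xi^2J=-\frac{J'}\rho+\Bigl(\frac{h_j^2}{\rho^2}-\frac{h_j^2}{\rho_0^2}\Bigr)J.
\]
On $I$ we have $E\ll A_j\tau^2$ and $E'\ll A_j\tau^2\omega_j$. Moreover $J=J^++J^-$ and $(\partial_\rho\mp i\xi)J^\pm=\pm E/(2i\xi)$. Hence $(\partial_\rho\mp i\xi)^mJ^\pm\ll A_j\tau^m$ for $m\leq2$, which proves the claim.

\emph{The product.} Put $A=\prod A_j$, $\omega=\max\omega_j$ and $L=\langle h\rangle$. By the claim, $\chi\Jj_h$ is a sum of at most $2^d$ terms $e^{i\xi\rho}a(\rho)$, where $\xi\ll\omega$, the function $a$ is supported on $I$, and $a^{(m)}\ll A\tau^m$ for $m\leq2$. Let $g$ have Fourier transform $e^{-iL\phi}e^{i\xi\rho}a(\rho)$. Plancherel's formula gives
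\[
\|g\|_2\ll A(T\Delta)^{1/2}=AT\tau.
\]

Put $c=\xi^2+L^2/\rho_0^2$. Multiplication by $|z|^2$ corresponds to minus the Laplacian. So the Fourier transform of $(|z|^2-c)g$ has modulus
\[
\Bigl|-2i\xi a'-a''-\frac{i\xi a+a'}\rho+\Bigl(\frac{L^2}{\rho^2}-\frac{L^2}{\rho_0^2}\Bigr)a\Bigr|\ll A\omega\tau,
\]
and therefore $\|(|z|^2-c)g\|_2\ll\omega\tau\cdot AT\tau$. Since
\[
\int_\Cc\Bigl(1+\frac{(|z|^2-c)^2}{(\omega\tau)^2}\Bigr)^{-1}dz\ll\omega\tau,
\]
the Cauchy--Schwarz inequality gives $\|g\|_1\ll(\omega\tau)^{1/2}AT\tau$. Using $A\ll T^{-d/2}\omega^{-1/2}\tau^{-(d-1)/2}$, we obtain
\[
\|g\|_1\ll T^{1-d/2}\tau^{2-d/2}.
\]

It remains to sum over the geometric progression of values $T^{-1/3}\leq\tau\ll1$. The result is $O(T^{-1/2})$ for $d=3$, $O(T^{-1}\log T)$ for $d=4$, and $O(T^{(1-d)/3})$ for $d\geq5$.\qed

\end{document}
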